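\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TT}{{]T_1,T_2[}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\title[A short proof of an anisotropic Serrin criterion]{A short proof of an anisotropic Serrin criterion for weak solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L\'evy's criterion \cite{Levy}: a Leray solution is regular wherever one of its components belongs to $L^2_tW^{2,3/2}_x$.
The proof rests on a pointwise bound of the vorticity by a planar Riesz potential, and on a splitting of its third component whose rough part can be halved repeatedly.
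It is local and uses neither the energy inequality nor an extra assumption on the initial data.
On the torus, we obtain smoothness in space and time.
In a subdomain of $\R^3$, we obtain smoothness in space and Lipschitz regularity in time.
Higher time regularity in that case is asserted in \cite{Levy}, but it does not follow from the argument given there and is not proved here.
\end{abstract}

\maketitle

\section{Presentation of the problem}

Let $\X$ stand for $\R$ or $\T$. We consider the incompressible Navier-Stokes system
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t u+\nabla\cdot(u\otimes u)-\Delta u=-\nabla P,\qquad t>0,\ x\in\X^3,\\
\dv u=0,\\
u(0)=u_0,
\end{array}
\right.
\end{equation}
for a velocity $u=(u^1,u^2,u^3)$ and a pressure $P$. Our solutions are those of the following theorem \cite{Leray}.

\begin{theorem}[Leray]
For every divergence free $u_0\in L^2(\X^3)$, system \eqref{NS} has a weak solution such that
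$$
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(s)\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2\qquad\text{for all }t\ge0 .
$$
\end{theorem}

Any such solution is called a \emph{Leray solution}. Up to a function of time, its pressure is
\begin{equation}\label{pressure}
P=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_j(u^iu^j).
\end{equation}

Serrin \cite{Serrin} showed that enough local integrability of all three components implies regularity. We shall use the scaling invariant form of his result, due to Struwe \cite{Struwe} and Takahashi \cite{Takahashi}; see also the introduction of \cite{CGPS}.

\begin{theorem}[Serrin, Struwe, Takahashi]\label{thSerrin}
Let $J$ be an interval and $B$ a ball. Let $u\in L^\infty(J,L^2(B))\cap L^2(J,H^1(B))$ solve the Navier-Stokes equations in the sense of distributions in $J\times B$. If $u\in L^r(J,L^s(B))$ with $\frac2r+\frac3s=1$ and $3<s<\infty$, then $u$ and all its space derivatives are locally bounded in $J\times B$.
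\end{theorem}

Chemin and Zhang \cite{CZ} obtained a scaling invariant criterion involving only $u^3$. It was extended in \cite{CZZ}, then by Han, Lei, Li and Zhao \cite{HLLZ}, who reached $u^3\in L^2\dot H^{3/2}$, and recently to Besov spaces in \cite{GXZ}. These are continuation criteria for strong solutions in the whole space. The Lebesgue and Lorentz space criteria of \cite{CW} and \cite{WWZ} rely on the local energy inequality. L\'evy \cite{Levy} treated arbitrary Leray solutions under an assumption which is local in space and time, and his is the only proof we know in that generality. We give a much shorter one. The periodic statement is the following.

\begin{theorem}\label{thTorus}
Let $u$ be a Leray solution on $\R_+\times\T^3$ with $u_0\in L^2(\T^3)$. If
$$
u^3\in L^2(\TT,W^{2,\frac32}(\T^3)),
$$
then $u$ is $C^\infty$ in time and space on $\TT\times\T^3$ and solves \eqref{NS} there in the classical sense.
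\end{theorem}

In the Euclidean case, the assumption $u_0\in L^{\frac32}$ of \cite{Levy} turns out to be unnecessary.

\begin{theorem}\label{thLocal}
Let $u$ be a Leray solution on $\R_+\times\R^3$ with $u_0\in L^2(\R^3)$, and let $D\subset\R^3$ be open. If
$$
u^3\in L^2(\TT,W^{2,\frac32}(D)),
$$
then $\nabla^ku$, $\partial_t\nabla^ku$ and $\nabla^kP$ are locally bounded in $\TT\times D$ for every $k\ge0$. In particular, $u$ is smooth in space and locally Lipschitz in time there, and \eqref{NS} holds at every point of $D$ for almost every $t\in\TT$.
\end{theorem}

On one point, Theorem \ref{thLocal} says less than the wording of \cite{Levy}, which also asserts that $u$ is a classical solution, $C^\infty$ in time, on $\TT\times D$. We do not prove this. The proof in \cite{Levy} ends with an appeal to Serrin's criterion, quoted as giving smoothness in time. That criterion only gives smoothness in space, as is shown by Serrin's local solutions $a(t)\nabla\psi(x)$ with $\psi$ harmonic. Theorem \ref{thLocal} thus contains all that the argument of \cite{Levy} yields. Remark \ref{remTime} shows that the remaining assertion is a question about the pressure created by distant singularities, unrelated to the one-component assumption.

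\section{Overview of the proof}

Let $\Omega=\rot u=(\omega_1,\omega_2,\omega_3)$ and $\omega=\omega_3$. We keep the order of the steps in \cite{Levy}: we improve $\omega$ first, then $\omega_1$ and $\omega_2$, and we conclude with Theorem \ref{thSerrin}. The use of $\omega$, of the planar Biot-Savart law and of $L^{\frac32}$ energy estimates comes from \cite{CZ}. The mixed-norm product estimate of Lemma \ref{lemPlane} is used in both \cite{Levy} and \cite{HLLZ}.

The difficulty is that the $L^{\frac32}$ estimate on $\omega$ absorbs a term which, for a weak solution, is not known to be finite. In \cite{Levy}, this is overcome by building a more regular solution to each of three successive linear problems and identifying it through uniqueness lemmas, the first of which is proved by duality \cite{LevyUniq}. Three observations let us avoid these constructions.

First, the horizontal divergence and curl of $(\omega_1,\omega_2)$ are $-\partial_3\omega$ and $-\Delta u^3$. Applying the Biot-Savart law to the \emph{truncated vorticity} therefore bounds it pointwise by a planar Riesz potential of the gradient of its third component, plus known terms. No Fourier multiplier has to be commuted with the cutoff.

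Second, we split the truncated $\omega$ into a part with an $L^{\frac32}$ energy bound and a rough part with an $L^{\frac65}$ energy bound. Both bounds are finite from the start. On a short time interval, inserting such a splitting in the equation produces a new one whose rough part is half as large, so the rough part can be removed. This device is in the spirit of the $K$-method of interpolation \cite{BL}. The splitting itself comes from the commutator estimate of DiPerna and Lions \cite{DL}, which we reprove in a few lines.

Third, once $\omega$ is controlled, the whole stretching term $\Omega\cdot\nabla u$ is already in $L^1L^{\frac32}$. The components $\omega_1$ and $\omega_2$ then follow from a single linear estimate.

\section{Notations}

We write $x=(x_h,x_3)$, $u^h=(u^1,u^2)$, $\nabla_h=(\partial_1,\partial_2)$ and $\nabla_h^\perp=(-\partial_2,\partial_1)$. For a field $V=(V^1,V^2)$, we set $\dv_hV=\partial_1V^1+\partial_2V^2$ and $\rot_hV=\partial_1V^2-\partial_2V^1$.

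A \emph{cylinder} is a set $Q=J\times B$, where $J$ is a bounded open interval and $B$ is an open ball of volume at most $1$. We abbreviate $L^r(J,L^s(B))$ to $L^rL^s$. The energy space $E_p$ is defined by the norm
$$
\|z\|_{E_p}=\|z\|_{L^\infty L^p}+\|\nabla z\|_{L^2L^p}.
$$
For $1<p<\infty$, weak-$*$ compactness shows that every bounded sequence of $E_p$ has a subsequence converging in distributions, and that the limit obeys the same bound.

For functions on $B$, extended by zero, and $h\ge0$, we define
$$
\|f\|_Y=\operatorname*{ess\,sup}_{x_3}\|f(\cdot,x_3)\|_{L^2(\R^2)},\qquad
I(h)(x)=\int_{\R^2}\frac{h(y_h,x_3)}{|x_h-y_h|}\,dy_h .
$$
We denote by $f^\delta=\rho_\delta*f$ the mollification in space only, where $\rho_\delta\ge0$ is a standard kernel supported in $\{|y|\le\delta\}$. Finally,
$$
\mathcal Lw=\partial_tw+\nabla\cdot(uw)-\Delta w .
$$

\section{Preliminary lemmas}

We start with the usual energy estimates. Let $v\in L^\infty(Q)$ be divergence free, $f\in L^1L^2$ and $\Psi\in L^2L^2$. By the classical linear theory \cite[Chapter III]{LSU}, the problem
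\begin{equation}\label{linear}
\partial_tz+v\cdot\nabla z-\Delta z=f+\nabla\cdot\Psi,\qquad z|_{t=\inf J}=0,
\end{equation}
has a unique solution in $C(\overline J,L^2(B))\cap L^2(J,H^1_0(B))$, which depends linearly and continuously on $(f,\Psi)$.

\begin{lemma}\label{lemEnergy}
If $f=0$, then $\|z\|_{E_2}\le2\|\Psi\|_{L^2L^2}$. If $\Psi=0$ and $1\le p\le2$, then
$$
\|z\|_{L^\infty L^p}\le\|f\|_{L^1L^p},\qquad \sqrt{p-1}\,\|\nabla z\|_{L^2L^p}\le\|f\|_{L^1L^p}.
$$
\end{lemma}

\begin{proof}
The first claim follows by testing \eqref{linear} with $z$. For the second, we may assume by density that $f\in L^2L^2$. Let $\eta>0$ and $m=(z^2+\eta^2)^{\frac12}$, and test with $zm^{p-2}$. The drift term vanishes, and we get
$$
\frac1p\frac{d}{dt}\|m\|_{L^p}^p+(p-1)\int_Bm^{p-2}|\nabla z|^2\le\|f\|_{L^p}\|m\|_{L^p}^{p-1}.
$$
Hence $\|m(t)\|_{L^p}\le N:=\eta|B|^{\frac1p}+\|f\|_{L^1L^p}$, and then $(p-1)\int_Qm^{p-2}|\nabla z|^2\le N^p$. By H\"older's inequality,
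$$
\|\nabla z\|_{L^p}^2\le\|m\|_{L^p}^{2-p}\int_Bm^{p-2}|\nabla z|^2,
$$
so that $(p-1)\|\nabla z\|_{L^2L^p}^2\le N^2$. We conclude by letting $\eta\to0$.
\end{proof}

The next lemma is the only place where the roughness of the drift matters.

\begin{lemma}\label{lemSplit}
Let $u$ be divergence free and belong to $L^\infty L^2\cap L^2H^1$ on a neighbourhood of $\overline Q$. Let $w,\Psi\in L^2L^2$ have compact support in $Q$, and assume that
$$
\mathcal Lw=F_1+F_2+\nabla\cdot\Psi,\qquad F_1\in L^1L^{\frac32},\quad F_2\in L^1L^{\frac65}.
$$
Then $w=w_1+w_2$ in $Q$, with
$$
\|w_1\|_{E_{3/2}}\le4\big(\|F_1\|_{L^1L^{3/2}}+\|\Psi\|_{L^2L^2}\big),\qquad
\|w_2\|_{E_{6/5}}\le4\|F_2\|_{L^1L^{6/5}} .
$$
\end{lemma}

\begin{proof}
Extend $w$, $\Psi$, $F_1$ and $F_2$ by zero. For small $\delta$, the function $w^\delta$ has compact support in $Q$ and satisfies
$$
\partial_tw^\delta+u^\delta\cdot\nabla w^\delta-\Delta w^\delta=(F_1^\delta+\nabla\cdot\Psi^\delta)+F_2^\delta+r_\delta,
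\qquad r_\delta=u^\delta\cdot\nabla w^\delta-\nabla\cdot(uw)^\delta .
$$
Since $\int\nabla\rho_\delta=0$ and $\dv u=0$, we have
$$
r_\delta(t,x)=\int\nabla\rho_\delta(y)\cdot\big(u^\delta(t,x)-u(t,x-y)\big)\big(w(t,x-y)-w(t,x)\big)\,dy .
$$
For $|y|\le\delta$, the first difference is $O(\delta)$ in $L^2(Q)$, because $\nabla u$ is square integrable. The second tends to $0$ in $L^2(Q)$, uniformly in $y$. As $\|\nabla\rho_\delta\|_{L^1}=C/\delta$, it follows that $r_\delta\to0$ in $L^1(Q)$.

For fixed $\delta$, the drift $u^\delta$ is bounded and $F_1^\delta,F_2^\delta,r_\delta\in L^1L^2$. Thus $w^\delta$ is the solution of a problem \eqref{linear} with $v=u^\delta$. By linearity, $w^\delta=z_1+z_2+z_3$, where the $z_j$ solve \eqref{linear} with the respective right-hand sides $F_1^\delta+\nabla\cdot\Psi^\delta$, $F_2^\delta$ and $r_\delta$. By Lemma \ref{lemEnergy} and $|B|\le1$, the functions $z_1$ and $z_2$ obey the bounds claimed for $w_1$ and $w_2$, while $\|z_3\|_{L^\infty L^1}\le\|r_\delta\|_{L^1(Q)}\to0$. We take for $w_1$ and $w_2$ the limits of $z_1$ and $z_2$ along a subsequence $\delta\to0$.
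\end{proof}

Our last lemma gathers three standard facts about horizontal planes.

\begin{lemma}\label{lemPlane}
\begin{enumerate}
\item[(i)] There is an absolute constant $K$ such that $\|f\,I(h)\|_{L^p}\le K\|f\|_Y\|h\|_{L^p}$ for $p\in\{\frac65,\frac32\}$.
\item[(ii)] For $f\in W^{1,\frac32}(B)$, we have $\|f\|_Y\le C_B\|f\|_{W^{1,3/2}(B)}$.
\item[(iii)] If $V=(V^1,V^2)$ has compact support and $V$, $\dv_hV$, $\rot_hV$ are integrable, then $|V|\le\frac1{2\pi}I(|\dv_hV|+|\rot_hV|)$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Hardy-Littlewood-Sobolev inequality, $I$ maps $L^p(\R^2)$ to $L^q(\R^2)$ for $1<p<2$ and $\frac1q=\frac1p-\frac12$. Apply H\"older's inequality on each plane, raise to the power $p$ and integrate in $x_3$.

(ii) By extension and density, we may assume that $f\in C_c^\infty(\R^3)$. Then Sobolev's inequality gives
$$
\int_{\R^2}|f(x_h,x_3)|^2\,dx_h\le2\|f\|_{L^3}\|\partial_3f\|_{L^{3/2}}\le C\|\nabla f\|_{L^{3/2}}^2 .
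$$

(iii) On almost every plane, $\Delta_hV=\nabla_h\dv_hV+\nabla_h^\perp\rot_hV$. Convolve with the fundamental solution $\frac1{2\pi}\log|x_h|$, whose gradient has length $(2\pi|x_h|)^{-1}$.
\end{proof}

\section{Case of the torus}

The argument takes place in a small cylinder and makes no use of periodicity. We state its outcome in a form which serves for both theorems.

\begin{proposition}\label{propMain}
Let $U\subset\R\times\R^3$ be open, and let $u$ solve the Navier-Stokes equations in $U$ in the sense of distributions. Assume that $u\in L^\infty L^2\cap L^2H^1$ and $u^3\in L^2W^{2,\frac32}$, locally in $U$. Then $u$ and all its space derivatives are locally bounded in $U$.
\end{proposition}

\begin{proof}
Fix a point of $U$ and a cylinder $Q=J\times B\Subset U$ containing it. By Lemma \ref{lemPlane}(ii), $\nabla u^3\in L^2Y$. Shortening $J$, we may therefore assume that
\begin{equation}\label{small}
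K\|\nabla u^3\|_{L^2Y}\le\tfrac18 .
\end{equation}
Let $\chi\in C_c^\infty(Q)$ be arbitrary, and set $W=\chi\Omega$ and $w=\chi\omega$. The vorticity equation $\mathcal L\omega_i=\Omega\cdot\nabla u^i$ holds in the sense of distributions, and gives
\begin{equation}\label{cut}
\mathcal L(\chi\omega_i)=W\cdot\nabla u^i+G_i+\nabla\cdot\Psi_i,
\end{equation}
where
$$
G_i=(\partial_t\chi+u\cdot\nabla\chi+\Delta\chi)\,\omega_i,\qquad \Psi_i=-2\omega_i\nabla\chi .
$$
Since $\Omega\in L^2L^2$ and $u\in L^2L^6$, we have $G_i\in L^1L^{\frac32}$ and $\Psi_i\in L^2L^2$.

\medskip
\noindent\emph{Step 1: a pointwise bound.}
Call a pair of real numbers $(a,b)$ \emph{admissible} if there is a splitting
$$
w=w_1+w_2,\qquad\|w_1\|_{E_{3/2}}\le a,\qquad\|w_2\|_{E_{6/5}}\le b .
$$
By Sobolev's embedding, $\nabla u^3\in L^2L^3$, so that $F:=W\cdot\nabla u^3$ belongs to $L^1L^{\frac65}$. Lemma \ref{lemSplit}, applied to \eqref{cut} with $i=3$, $F_1=G_3$ and $F_2=F$, provides an admissible pair $(a_0,b_0)$. In particular, $\nabla w$ is integrable.

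From $\dv\Omega=0$ and $\rot\Omega=-\Delta u$, we see that $W^h=(\chi\omega_1,\chi\omega_2)$ satisfies
$$
\dv_hW^h=-\partial_3w+\Omega\cdot\nabla\chi,\qquad
\rot_hW^h=-\chi\Delta u^3+(\nabla\chi\times\Omega)_3 .
$$
Applying Lemma \ref{lemPlane}(iii) to $W^h$ and to $(w,0)$, we obtain
\begin{equation}\label{pointwise}
|W|\le I(|\nabla w|+g),\qquad\text{where }g=|\chi\Delta u^3|+|\nabla\chi||\Omega|\in L^2L^{\frac32}.
\end{equation}

\medskip
\noindent\emph{Step 2: the third component of the vorticity.}
Let $(a,b)$ be admissible, with splitting $w=w_1+w_2$. By \eqref{pointwise}, $|F|\le\Phi_1+\Phi_2$, where
$$
\Phi_1=|\nabla u^3|\,I(|\nabla w_1|+g),\qquad\Phi_2=|\nabla u^3|\,I(|\nabla w_2|).
$$
Set $F'=F$ where $|F|\le\Phi_1$ and $F'=\Phi_1\operatorname{sign}F$ elsewhere, and let $F''=F-F'$. Then $|F'|\le\Phi_1$ and $|F''|\le\Phi_2$. Lemma \ref{lemPlane}(i), the Cauchy-Schwarz inequality in time and \eqref{small} give
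$$
\|F'\|_{L^1L^{3/2}}\le\tfrac18\big(a+\|g\|_{L^2L^{3/2}}\big),\qquad\|F''\|_{L^1L^{6/5}}\le\tfrac18\,b .
$$
We apply Lemma \ref{lemSplit} again, now with $F_1=F'+G_3$ and $F_2=F''$. It shows that
$$
\Big(\frac a2+A,\ \frac b2\Big)\text{ is admissible, where }
A=\tfrac12\|g\|_{L^2L^{3/2}}+4\|G_3\|_{L^1L^{3/2}}+4\|\Psi_3\|_{L^2L^2}.
$$
By induction, $(a_0+2A,\,2^{-n}b_0)$ is admissible for every $n$. Hence $w$ is the limit in $E_{6/5}$ of a sequence which is bounded in $E_{3/2}$. We conclude that
\begin{equation}\label{third}
\chi\omega\in E_{3/2}\qquad\text{for every }\chi\in C_c^\infty(Q).
\end{equation}

\medskip
\noindent\emph{Step 3: the other components.}
Choose $\varphi\in C_c^\infty(Q)$ equal to $1$ near the support of $\chi$, and let $V=\varphi u^h$. The functions
$$
\dv_hV=-\varphi\,\partial_3u^3+u^h\cdot\nabla_h\varphi,\qquad
\rot_hV=\varphi\,\omega+u^h\cdot\nabla_h^\perp\varphi
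$$
belong to $L^2W^{1,\frac32}$, by the assumptions and by \eqref{third} applied to $\varphi$. By Lemma \ref{lemPlane}(ii), they belong to $L^2Y$. On almost every horizontal plane,
$$
\|\nabla_hV\|_{L^2(\R^2)}^2=\|\dv_hV\|_{L^2(\R^2)}^2+\|\rot_hV\|_{L^2(\R^2)}^2,
$$
and therefore $\nabla_hV\in L^2Y$.

The antisymmetric part of $\nabla u$ annihilates $\Omega$, which gives the classical identity $\Omega\cdot\nabla u^i=\Omega\cdot\partial_iu$. We use it for $i=1,2$. Together with \eqref{pointwise}, it yields, for all three values of $i$,
$$
|W\cdot\nabla u^i|\le\big(|\nabla_hV|+|\nabla u^3|\big)\,I(|\nabla w|+g).
$$
The right-hand side is in $L^1L^{\frac32}$, by \eqref{third} and Lemma \ref{lemPlane}(i). Lemma \ref{lemSplit}, applied to \eqref{cut} with $F_2=0$, now gives $W\in E_{3/2}$.

\medskip
\noindent\emph{Step 4: conclusion.}
By Sobolev's embedding and interpolation, $W\in L^\infty L^{\frac32}\cap L^2L^3\subset L^4L^2$. Moreover,
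$$
\|\nabla(\chi u)\|_{L^2}\le\|\rot(\chi u)\|_{L^2}+\|\dv(\chi u)\|_{L^2}\le\|W\|_{L^2}+C_\chi\|u\|_{L^2(B)} .
$$
Thus $\chi u\in L^4H^1\subset L^4L^6$. We take $\chi=1$ near the point fixed at the beginning. Since $\frac24+\frac36=1$, Theorem \ref{thSerrin} applies around that point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thTorus}]
We view $u$ as a periodic field and apply Proposition \ref{propMain} with $U=\TT\times\R^3$. As $\T^3$ is compact, $u\in L^\infty_{loc}(\TT,H^k(\T^3))$ for every $k$. Suppose that the same holds for $\partial_t^ju$, for all $j\le m$. The space $H^k$ is an algebra for $k\ge2$, and the operator in \eqref{pressure} is bounded on it. Differentiating $m$ times the equation
\begin{equation}\label{dt}
\partial_tu=\Delta u-\nabla\cdot(u\otimes u)-\nabla P
\end{equation}
in time, we find that it also holds for $\partial_t^{m+1}u$. By induction, $u$ and $P$ are smooth on $\TT\times\T^3$.
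\end{proof}

\section{Local case in $\R^3$}

It only remains to bound the pressure. The argument is standard; see \cite{NP} and \cite{SK} for results of this kind.

\begin{proof}[Proof of Theorem \ref{thLocal}]
By Proposition \ref{propMain}, every $\nabla^ku$ is locally bounded in $\TT\times D$. Take a ball $B\Subset D$ and $\theta\in C_c^\infty(D)$ equal to $1$ near $\overline B$. Split \eqref{pressure} as $P=P_1+P_2$, according to $u^iu^j=\theta u^iu^j+(1-\theta)u^iu^j$. The first part belongs to $L^\infty_{loc}(\TT,H^k(\R^3))$ for every $k$. For $x\in B$, the second is
$$
P_2(t,x)=\sum_{i,j}\int_{\R^3}(\partial_i\partial_j\Gamma)(x-y)\,(1-\theta(y))\,u^iu^j(t,y)\,dy,\qquad\Gamma(x)=\frac1{4\pi|x|}.
$$
In this integral, $|x-y|$ is bounded from below, so $|\nabla^kP_2|\le C_k\|u(t)\|_{L^2(\R^3)}^2$ on $B$. Hence every $\nabla^kP$ is locally bounded in $\TT\times D$, and by \eqref{dt} so is every $\partial_t\nabla^ku$.

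In particular, $t\mapsto u(t)$ is locally Lipschitz with values in $H^k(B)$ for every $k$. It is thus differentiable at almost every time, and \eqref{dt} holds pointwise on $B$ at almost every time. Countably many such balls cover $D$.
\end{proof}

\begin{remark}\label{remTime}
If $\nabla P_2$ is smooth on $\TT\times B$ for all $B$ and $\theta$ as above, the induction used on the torus shows that $u$ is $C^\infty$ on $\TT\times D$. The converse follows from \eqref{dt}. Now $P_2$ depends on the values of $u$ outside $D$, where nothing is assumed and where $u$ may be singular. Furthermore, by Theorem \ref{thSerrin}, a locally bounded solution satisfies our assumption on $u^3$ locally. Given Theorem \ref{thLocal}, the claim of $C^\infty$ regularity in time is therefore equivalent, for the same class of initial data, to the following one: \emph{a Leray solution is smooth in time wherever it is locally bounded, even at times when it is singular elsewhere.} We know neither a proof of this statement nor a counterexample.
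\end{remark}

\end{document}
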